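# The Worth of Commitment When Information Is Verifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An informed sender discloses verifiable information to a receiver who responds to the posterior mean. We determine the share of the Bayesian persuasion payoff that the sender is assured of in his best equilibrium. If the prior is log-concave and his preferences are state-independent, the share is $1/e$, whatever the dimension of the state and the number of actions. If his payoff is instead nonnegative and affine in the state, the share is $1/4$. Both constants are sharp. For state-independent preferences, we also characterize the worst-case share for every prior with a density and a finite mean. The equilibria that deliver these guarantees attach a linear standard of proof to each action.

## 1. Introduction

Firms, litigants, and lobbyists usually decide what to disclose after they have seen the facts. They can choose among true statements, but they cannot bind themselves in advance. Applied work often models them as Bayesian persuaders who can (Kamenica and Gentzkow, 2011). How much does this overstate what they can achieve?

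Titova and Zhang (2025; TZ henceforth) study a sender with state-independent preferences and a rich state space. They show that he loses nothing by lacking commitment if the receiver has two actions. With more actions, they provide a test: a deterministic commitment outcome is an equilibrium outcome exactly when the sender never prefers to reveal the state. The test can fail, as it does under unraveling (Grossman, 1981; Milgrom, 1981), and it does not say how much is then lost.

We answer this question for receivers who respond to the posterior mean of a state in $\mathbb R^n$. Our main result is that **under any log-concave prior, commitment multiplies the sender's best equilibrium payoff by at most $e$**. A single pure-strategy equilibrium, which depends only on how the sender ranks the actions, induces each action or a better one at least $1/e$ times as often as any experiment does. Neither full disclosure nor cheap talk guarantees any positive share.

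The argument has three steps. Theorem 1 constructs an equilibrium in which each action has a *standard of proof*, a half-space containing all states in which that action is optimal. The sender certifies the best standard he meets. Theorem 2 shows that the worst-case share, over all preferences, equals a geometric index of the prior. Theorem 3 bounds the index by $1/e$ for log-concave priors and by $(1+s)^{-1/s}$ for $s$-concave priors. These bounds are attained, and the index of every Gaussian prior is exactly $1/e$.

We then allow a continuum of actions, state-dependent sender preferences, and cheap talk alongside evidence. An equilibrium with linear standards exists for every continuous sender payoff (Theorem 4). The $1/e$ guarantee survives, and payoffs that are affine in the state have the sharp guarantee $1/4$ (Theorem 5).

### Related Literature

The closest papers give conditions under which disclosure attains the commitment payoff. Besides TZ, Shishkin, Titova, and Zhang (2026) treat a one-dimensional state with monotone preferences. Ali, Kleiner, and Zhang (2024) obtain approximate equivalence when full revelation is worst for the sender, and Whitmeyer and Zhang (2026) add a mediator. We bound the loss when such conditions fail. To our knowledge, no constant-factor bound was previously known.

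Forming pools from the best action downward is an idea of Bertomeu and Cianciaruso (2018) and Gieczewski and Titova (2026). With finitely many states and rich stochastic evidence, the latter obtain a value that lies below the concave closure. Our treatment of off-path messages in Theorem 4 follows the approach of Koessler and Skreta (2023). It needs no worst-case types, unlike Seidmann and Winter (1997) and Hagenbach, Koessler, and Perez-Richet (2014).

The constant $1/e$ originates in the inequality of Grünbaum (1960), which Caplin and Nalebuff (1991) used to study voting. That inequality concerns one distribution and one half-space, and Theorem 3 extends it to all experiments and all finite unions of half-spaces. The proof uses convex price functions (Dworczak and Martini, 2019; Dworczak and Kolotilin, 2024) and their cells (Kleiner, Moldovanu, Strack, and Whitmeyer, 2024). Lemma 3 adapts a result of Hua, Song, and Tudose (2026).

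## 2. Model

A sender (S, he) faces a receiver (R, she) in the game of TZ, with R's payoff affine in the state.

1. S learns $\theta\in\Theta$, where $\Theta\subseteq\mathbb R^n$ is closed and convex. The prior $\mu$ has support $\Theta$, a Lebesgue density, and a finite mean.
2. S sends a Borel set $m\subseteq\Theta$ with $\theta\in m$.
3. R sees $m$ and chooses $j\in J=\{1,\dots,K\}$.
4. S receives $v(j)$, where $0\le v(1)<\dots<v(K)$. R receives $u(j,\theta)$, which is affine in $\theta$.

Action $j$ is optimal for R exactly when her posterior mean lies in the convex set
$$A_j=\{x\in\Theta: u(j,x)\ge u(k,x)\text{ for all }k\in J\}.$$
Any finite-action problem has affine payoffs once the state is relabeled as the vector of R's payoffs. The substantive assumptions are therefore those on the prior. Since $v(1)$ can be normalized to zero, our guarantees also apply to S's gain over his worst action.

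**Definition 1.** An *equilibrium* consists of possibly mixed strategies and a belief for each message, such that:

(i) in every state, S sends only optimal messages among those available;

(ii) after every message, R best responds to her belief;

(iii) beliefs are regular conditional probabilities given $\mu$ and S's strategy;

(iv) the belief after $m$ is concentrated on $m$.

An *experiment* is any signal jointly distributed with $\theta$, together with a best response of R to it. The *commitment payoff* $V^*$ is the supremum of S's expected payoff over experiments.

A *half-space* is a set $\{h\ge0\}\subseteq\mathbb R^n$, where $h$ is affine and not identically zero. This includes $\varnothing$ and $\mathbb R^n$. Note that $\mu(h=0)=0$. We write $\|h\|$ for the Euclidean norm of the coefficients of $h$.

## 3. Equilibrium Analysis

We first construct the equilibrium that carries the guarantee.

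**Theorem 1.** *There are half-spaces $H_j\supseteq A_j$, $j\in J$, and a pure-strategy equilibrium with the following property. In state $\theta$, S sends $\Theta\cap H_j$ for the largest $j$ with $\theta\in H_j$, and R takes action $j$. The equilibrium does not depend on the numbers $v(1)<\dots<v(K)$.*

**Proof.** We choose $H_K,H_{K-1},\dots,H_1$ in turn. If $A_j=\varnothing$, let $H_j=\varnothing$. Otherwise, let $\rho$ be the restriction of $\mu$ to the complement of $\bigcup_{i>j}H_i$, and let $g_k=u(j,\cdot)-u(k,\cdot)$. For $\eta>0$, let $\lambda^\eta$ minimize
$$\int(1+\lambda\cdot g)^+\,d\rho+\eta|\lambda|^2\qquad\text{over }\lambda\in\mathbb R_+^K.$$
The affine function $1+\lambda\cdot g$ is at least $1$ on $A_j$. Its zero set is therefore null, and the objective is differentiable. Comparison with $\lambda=0$ gives $\eta|\lambda^\eta|^2\le1$, so the first-order conditions yield
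$$\int_{\{1+\lambda^\eta\cdot g\ge0\}}g_k\,d\rho\ \ge\ -2\eta\lambda_k^\eta\ \ge\ -2\sqrt\eta\qquad\text{for all }k.$$
Normalize $1+\lambda^\eta\cdot g$ to have norm one, and let $h$ be a limit point as $\eta\downarrow0$. Set $H_j=\{h\ge0\}$, which contains $A_j$. Dominated convergence gives
$$\int_{W_j}\big(u(j,\theta)-u(k,\theta)\big)\,d\mu\ge0\quad\text{for all }k,\qquad\text{where }W_j=(\Theta\cap H_j)\setminus\bigcup_{i>j}H_i. \tag{1}$$

The sets $W_j$ partition $\Theta$, because the sets $A_j$ cover it. Let the types in $W_j$ send $m_j=\Theta\cap H_j$. These messages are distinct across nonempty cells.

After $m_j$, R takes action $j$. If $\mu(W_j)>0$, her belief is $\mu(\cdot\mid W_j)$, and $j$ is optimal by (1). If $W_j$ is null, her belief is a point mass in $A_j\subseteq m_j$. After any other message $m$, she takes the lowest $j$ such that $A_j$ meets $m$, with a point-mass belief in $A_j\cap m$.

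Consider a type $\theta\in W_k$. He can send $m_j$ only if $\theta\in H_j$, which implies $j\le k$. Also, $\theta\in A_i\subseteq H_i$ for some $i$, so $i\le k$, and every other available message leads to an action no higher than $i$. Thus no deviation is profitable. ∎

**Example 1.** Let $\mu$ be uniform on $[0,1]$ and $\varepsilon$ be small. R approves a proposal if the posterior mean is within $\varepsilon$ of $3/4$. Otherwise she rejects it as too low or too high. S gets $1$ from approval, $0$ from a low rejection, and $\varepsilon$ from a high rejection. Full disclosure gives him at most $3\varepsilon$. Cheap talk gives him $0$, since some message must have mean at most $1/2$ and he must be indifferent among messages. The standard $H_3=[1/2-2\varepsilon,\infty)$ gives him more than $1/2$.

## 4. Value of Commitment

For a finite union $U$ of half-spaces, let
$$P^*(U)=\sup\ \Pr\big(\mathbb E[\theta\mid\text{signal}]\in U\big),$$
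where the supremum is over all signals. A half-space of prior probability zero almost surely does not contain the posterior mean. Hence $P^*(U)=0$ whenever $\mu(U)=0$.

**Definition 2.** The *revelation ratio* of the prior is
$$r(\mu)=\inf\ \frac{\mu(U)}{P^*(U)},$$
where the infimum is over finite unions $U$ of half-spaces with $\mu(U)>0$.

The ratio compares full revelation with the best signal for moving the posterior mean out of a convex polyhedron. It is at most one and does not involve preferences. We show that it is the exact worst-case share of the commitment payoff.

### 4.1. Arbitrary Priors

The upper bound rests on a finite-action version of unraveling.

**Lemma 1.** *Let $U$ be a finite union of half-spaces and $\varepsilon>0$. There are a finite ordered action set and an affine $u$ such that:*

*(a) at every $x\in U\cap\Theta$, some action other than the lowest is optimal;*

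*(b) in every equilibrium, the probability that $\theta\notin U$ and R takes an action other than the lowest is at most $\varepsilon$.*

*Part (b) requires only that S strictly prefer higher actions in almost every state.*

**Proof.** Write $U=\{d\ge0\}$, where $d=\max_i h_i$ and each $h_i$ is affine. Choose $\gamma>0$ with $\mu(-\gamma<d<0)\le\varepsilon/3$. Let $\delta=\gamma\varepsilon/3$, and choose an integer $N\ge1$ with $\int d^+d\mu\le N\delta\varepsilon/3$.

The lowest action has level $-1$ and gives R zero. The other actions are pairs $(i,t)$ with level $t\in\{0,\dots,N\}$, and
$$u((i,t),\theta)=\sum_{l=0}^t\big(h_i(\theta)-l\delta\big).$$
Order the actions first by level and then by $i$. Part (a) is immediate. Comparing adjacent levels gives two further facts:

- (F1) If $(i,t)$ is optimal at $x$, then $h_i(x)\ge t\delta$.
- (F2) If an action of level at most $t<N$ is optimal at $x$, then $d(x)\le(t+1)\delta$.

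Fix an equilibrium. Let $a$ be the highest action in the support of R's response to the realized message. Since S could send $\{\theta\}$, almost surely $a$ is at least as high as some action that is optimal at $\theta$.

Condition on an event $a=(i,t)$ of positive probability, with $t<N$. The variable $(t+1)\delta-h_i(\theta)$ is nonnegative by (F2). Its conditional mean is at most $\delta$ by (F1) and Bayes' rule. It exceeds $\gamma$ whenever $d(\theta)\le-\gamma$. By Markov's inequality, that event has conditional probability at most $\delta/\gamma=\varepsilon/3$.

Conditional on $a=(i,N)$, the mean of $d^+$ is at least $N\delta$ by (F1). So level $N$ has total probability at most $\varepsilon/3$. Adding the probability of $\{-\gamma<d<0\}$ proves (b). ∎

**Theorem 2.** *Fix a prior $\mu$.*

*(a) In the equilibrium of Theorem 1, for every $j$ and every experiment,*
$$\Pr\nolimits_{\rm equilibrium}(\text{action}\ge j)\ \ge\ r(\mu)\,\Pr\nolimits_{\rm experiment}(\text{action}\ge j).$$
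*In particular, S obtains at least $r(\mu)V^*$.*

*(b) For every $\varepsilon>0$, there is a game with prior $\mu$ and $V^*>0$ in which every equilibrium gives S at most $(r(\mu)+\varepsilon)V^*$.*

**Proof.** [Part (a)] Let $U_j=\bigcup_{i\ge j}H_i$. In equilibrium, the action is at least $j$ with probability $\mu(U_j)$. Under an experiment, an action $i\ge j$ requires a posterior mean in $A_i\subseteq U_j$, so the corresponding probability is at most $P^*(U_j)$. This proves the inequality. The payoff bound follows from
$$\mathbb E\,v=v(1)+\sum_{j\ge2}\big(v(j)-v(j-1)\big)\Pr(\text{action}\ge j). \tag{2}$$

[Part (b)] Choose $U$ with $\mu(U)>0$ and $\mu(U)/P^*(U)<r(\mu)+\varepsilon$. Apply Lemma 1 with tolerance $\eta$. Give S zero for the lowest action and strictly increasing payoffs in $[1,1+\eta]$ for the others. Then $V^*\ge P^*(U)>0$, while every equilibrium gives at most $(1+\eta)(\mu(U)+\eta)$. Take $\eta$ small. ∎

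### 4.2. Log-Concave Priors

A probability measure $\nu$ is *$s$-concave* if
$$\nu((1-t)B+tC)\ge\big((1-t)\nu(B)^s+t\,\nu(C)^s\big)^{1/s}$$
for all $t\in(0,1)$ and all compact $B,C$ of positive measure. For $s=0$, the right side is the geometric mean and $\nu$ is *log-concave*.

Conditioning on a convex set and taking affine images both preserve $s$-concavity. By Borell (1975), a measure with such a property has a density on the affine hull of its support. Moreover, for $s\le1/n$, a density on $\mathbb R^n$ defines an $s$-concave measure exactly when it has an $s/(1-ns)$-concave version. Thus log-concave priors are those with log-concave densities, including the Gaussian, exponential, logistic, and Gumbel families. A uniform prior on a convex body is $1/n$-concave.

For $-1<s\le1$, put $c_s=(1+s)^{-1/s}$, with $c_0=1/e$. The next lemma is the known extension of Grünbaum's inequality to this class (see Fradelizi et al., 2025).

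**Lemma 2.** *If $\nu$ is $s$-concave with a finite mean, $h$ is affine, and $\int h\,d\nu\ge0$, then $\nu(h\ge0)\ge c_s$.*

**Proof.** We may assume $h$ is not almost surely constant. Let $F(t)=\nu(h\ge t)$. Then $F(h)$ is uniform on $[0,1]$, and $F^s/s$ is concave where $F>0$. Jensen's inequality gives $F(\int h\,d\nu)^s/s\ge1/(s(1+s))$. Hence $F(0)\ge F(\int h\,d\nu)\ge c_s$. For $s=0$, use $\log F$. ∎

Lemma 2 does not directly bound $r(\mu)$. The posteriors of an experiment need not be $s$-concave, and treating the half-spaces separately counts their overlaps repeatedly. We overcome both problems by finding disjoint convex cells, each with its mean in its own half-space.

**Theorem 3.** *If $\mu$ is $s$-concave with $-1<s\le1$, then $r(\mu)\ge c_s$. For each such $s$, equality holds for some $s$-concave prior. Every Gaussian prior has $r(\mu)=1/e$.*

**Proof.** Let $U=\bigcup_{i=1}^kH_i$, where $H_i=\{h_i\ge0\}$. We may assume $0<\mu(U)<1$. Discard duplicate half-spaces and those of probability zero, which changes neither $\mu(U)$ nor $P^*(U)$. Now each $h_i$ is nonconstant, none is a positive multiple of another, and $\int h_i^+d\mu>0$.

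Fix $\varepsilon>0$. For $\lambda\in[\varepsilon,\infty)^k$, define
$$p_\lambda=\max\{0,\ 1+\lambda_1h_1,\ \dots,\ 1+\lambda_kh_k\}.$$
This function is convex, nonnegative, and at least $1$ on $U$. By Jensen's inequality,
$$P^*(U)\le\int p_\lambda\,d\mu. \tag{3}$$
The integral is continuous in $\lambda$ and is at least $\lambda_i\int h_i^+d\mu$ for each $i$. It therefore has a minimizer, which we call $\lambda$.

Let $D_i$ be the convex set on which $1+\lambda_ih_i$ is strictly larger than the other $k$ terms in the maximum. All $k+1$ terms are distinct affine functions, so ties have probability zero. The integral is thus differentiable at $\lambda$, with $i$th partial derivative $\int_{D_i}h_i\,d\mu$. By optimality,
$$\int_{D_i}h_i\,d\mu\ge0,\qquad\text{with equality if }\lambda_i>\varepsilon. \tag{4}$$
Consequently,
$$\int p_\lambda\,d\mu=\sum_i\mu(D_i)+\varepsilon\sum_i\int_{D_i}h_i\,d\mu.$$
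If $\mu(D_i)>0$, then $\mu(\cdot\mid D_i)$ is $s$-concave. So (4) and Lemma 2 give $\mu(D_i)\le\mu(D_i\cap H_i)/c_s$. Because the cells are disjoint,
$$\int p_\lambda\,d\mu\le\frac{\mu(U)}{c_s}+\varepsilon\int\max_i|h_i|\,d\mu.$$
Combine this with (3) and let $\varepsilon\downarrow0$.

For equality, take $n=1$ and the survival function $(1-s\theta)_+^{1/s}$ on $\theta\ge0$, or $e^{-\theta}$ if $s=0$. This prior is $s$-concave and has mean $1/(1+s)$. For $U=[1/(1+s),\infty)$, an uninformative signal gives $P^*(U)=1$, while $\mu(U)=c_s$.

For a Gaussian prior, rescale so that $\theta_1$ is standard normal. Let $U=\{\theta_1\ge t_b\}$, where $t_b=\mathbb E[\theta_1\mid\theta_1\ge b]$. Then $P^*(U)\ge\mu(\theta_1\ge b)$. Conditional on $\theta_1\ge b$, the law and the mean of $b(\theta_1-b)$ converge to those of a unit exponential as $b\to\infty$. Hence $\mu(U)/\mu(\theta_1\ge b)\to1/e$. ∎

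Theorems 2 and 3 together give our main conclusion.

**Corollary 1.** *If the prior is log-concave, some pure-strategy equilibrium gives S at least $V^*/e$. No larger constant holds across games, even for a fixed Gaussian prior on the line.*

For a uniform prior on a convex body in $\mathbb R^n$, the guarantee improves to $(n/(n+1))^n$. Some assumption on the prior is needed, since $c_s\to0$ as $s\downarrow-1$.

### 4.3. Equilibrium Selection

Example 1 shows that no guarantee can cover all equilibria, since full disclosure is one of them. The guarantee does, however, follow from a natural refinement.

Call an interim payoff function $w$ *interim stable* if no finitely supported belief has a best response $j$ with $v(j)>w(\theta)$ throughout its support. This is the part of Koessler and Skreta's (2023) interim optimality that concerns deviations inducing a single action. The equilibrium of Theorem 1 is interim stable, because a belief with mean in $A_j\subseteq H_j$ has a support point in $H_j$.

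**Proposition 1.** *Every Borel, interim stable $w\ge v(1)$ satisfies $\int w\,d\mu\ge r(\mu)V^*$.*

**Proof.** Stability says that the convex hull of $\{w<v(j)\}$ is disjoint from $A_j$. Separation gives a half-space $H_j\supseteq A_j$ on which $w\ge v(j)$ almost surely. Hence $\mu(w\ge v(j))\ge\mu(\bigcup_{i\ge j}H_i)$, and the proof of Theorem 2(a) applies. ∎

## 5. A Model with General Preferences

We now take $\Theta$ to be compact and generalize the game in three ways.

- Actions lie in a compact metric space $A$. At posterior mean $x$, R may choose any lottery on $\beta(x)\subseteq A$, where $\beta$ has nonempty values and a closed graph.
- S's payoff $v(a,\theta)$ is any continuous function, extended linearly to lotteries $\alpha\in\Delta A$.
- A message is a closed set $m\subseteq\Theta$ containing $\theta$, together with a cheap-talk label in $[0,1]$. S may mix over infinitely many messages.

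Equilibrium and $V^*$ are defined as before. This framework covers every receiver whose utility is continuous and affine in $\theta$. It also covers every moment persuasion problem with a bounded, upper semicontinuous indirect payoff $V$. To see this, take $v(a,\theta)=a$ and let the graph of $\beta$ be the closure of the graph of $V$.

Let $\Gamma=\{(x,\alpha)\in\Theta\times\Delta A:\alpha(\beta(x))=1\}$, which is compact. Types may now rank actions differently, so standards can no longer be chosen in sequence. We choose them simultaneously.

**Theorem 4.** *There is an equilibrium whose interim payoff $w$ is bounded, Borel, and satisfies the following condition:*
$$\text{for every }(x,\alpha)\in\Gamma\text{, some half-space }H\ni x\text{ has }w\ge v(\alpha,\cdot)\text{ on }\Theta\cap H. \tag{5}$$

**Proof.** An *offer* is a triple $\omega=(x,\alpha,h)$, where $(x,\alpha)\in\Gamma$ and $h$ is affine with $\|h\|=1$ and $h(x)\ge0$. The set $\Omega$ of offers is compact and metrizable.

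*Step 1: finite menus.* Let $(x_i,\alpha_i)_{i\ge1}$ be dense in $\Gamma$, and fix $N$. Given $b=(b_1,\dots,b_N)\in(\mathbb R^n)^N$, put $h_i(\theta)=1+b_i\cdot(\theta-x_i)$. Let $W_i(b)$ be the set of types for whom $i$ is the least index that maximizes $v(\alpha_i,\theta)$ subject to $h_i(\theta)\ge0$. Define
$$z_i(b)=\int_{W_i(b)}(\theta-x_i)\,d\mu.$$
The map $z$ is bounded. It is also continuous, because at each $b$ almost every type's set of feasible indices is locally constant. By Brouwer's theorem, some $b$ satisfies $b=-N^2z(b)$. Since $h_i\ge0$ on $W_i$,
$$N^2|z_i|^2=-b_i\cdot z_i\le\mu(W_i),\qquad\text{and so}\qquad\sum_i|z_i|\le N^{-1/2}. \tag{6}$$

Let $F_N$ consist of the offers $\omega_i=(x_i,\alpha_i,h_i/\|h_i\|)$, $i\le N$. Let $\pi_N$ be the image of $\mu$, restricted to $\bigcup_iW_i$, under the map that sends $\theta\in W_i$ to $(\theta,\omega_i)$.

The types with no feasible index form a convex subset of $\Theta$ that contains none of $x_1,\dots,x_N$. As the $x_i$ are dense in $\Theta$, the inradius of this bounded set tends to zero as $N\to\infty$. So do its volume and its prior probability.

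*Step 2: the limit menu.* Along a subsequence, $F_N\to F$ in the Hausdorff metric and $\pi_N\to\pi$ weakly. The compact set $F$ projects onto $\Gamma$, and the $\theta$-marginal of $\pi$ is $\mu$. By (6), $\int f(\omega)(\theta-x)\,d\pi=0$ for every continuous $f$. Thus $\mathbb E_\pi[\theta\mid\omega]=x$.

Every $(\theta,\omega)\in\operatorname{supp}\pi$ is a limit of type–offer pairs chosen in the finite menus. Therefore $\omega\in F$, $h(\theta)\ge0$, and
$$v(\alpha,\theta)\ge v(\alpha',\theta)\quad\text{for every }(x',\alpha',h')\in F\text{ with }h'(\theta)>0. \tag{7}$$
Define
$$w(\theta)=\max\{v(\alpha,\theta):(x,\alpha,h)\in F,\ h(\theta)\ge0\}. \tag{8}$$
The feasible set is compact and contains an offer with $x=\theta$. The function $w$ is bounded and upper semicontinuous, and it satisfies (5).

We claim that $v(\alpha,\theta)=w(\theta)$ holds $\pi$-almost surely. For each $O$ in a countable base of $\Delta A$, let
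$$C_O=\{y\in\mathbb R^n:h'(y)\le0\text{ for all }(x',\alpha',h')\in F\text{ with }\alpha'\in O\}.$$
This set is convex, so its boundary is null. Take $(\theta,\omega)\in\operatorname{supp}\pi$ with $\theta$ outside all these boundaries, and let $(x'',\alpha'',h'')$ attain (8).

Suppose $\alpha''\in O$ and $\theta\in C_O$. Then $h''\le0$ near $\theta$ while $h''(\theta)\ge0$, which forces $h''\equiv0$, a contradiction. Hence $F$ contains offers with $h'(\theta)>0$ and $\alpha'$ arbitrarily close to $\alpha''$. The claim follows from (7).

*Step 3: messages from the menu.* Represent $\omega\in F$ by the set $\Theta\cap\{h\ge0\}$ and a label that identifies $\omega$, using a Borel injection $\Omega\to[0,1]$. Type $\theta$ draws $\omega$ from $\pi(\cdot\mid\theta)$. On the null set of types for which this law is not concentrated on maximizers of (8), use a Borel selection of maximizers instead.

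After $\omega$, R plays $\alpha$. Her belief is $\pi(\cdot\mid\omega)$, which almost surely has mean $x$ and is concentrated on the disclosed set. After the remaining offers in $F$, her belief is the point mass at $x$. R thus responds optimally, S receives $w(\theta)$, and no message from the menu gives him more.

*Step 4: other messages.* Consider any other message, with disclosed set $m$, and fix a finite nonempty $E\subseteq m$. The Kakutani–Fan–Glicksberg theorem gives $q\in\Delta E$, with mean $x$, and a lottery $\alpha$ such that $(x,\alpha)\in\Gamma$ and $q$ is supported on
$$\arg\max_{\theta\in E}\,[v(\alpha,\theta)-w(\theta)].$$
The half-space in (5) contains $x$, so it contains a support point of $q$. At that point, $v(\alpha,\theta)\le w(\theta)$. The same inequality therefore holds throughout $E$.

It follows that the compact sets
$$\{(x,\alpha)\in\Gamma:x\in\operatorname{conv}m,\ v(\alpha,\theta)\le w(\theta)\},\qquad\theta\in m,$$
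have the finite intersection property. Choose $(x,\alpha)$ in all of them. Let R hold a belief on $m$ with mean $x$ and play $\alpha$. Then no type gains from this message. ∎

Two lemmas convert (5) into payoff guarantees. The first says that log-concave posteriors suffice for moment persuasion. Hua, Song, and Tudose (2026) prove it for finitely many posterior means under a slackness condition. We penalize their variational problem and pass to a limit.

**Lemma 3.** *Let $\mu$ be log-concave. Let $(\theta,x,a)$ be random, with $\theta\sim\mu$ and $\mathbb E[\theta\mid x,a]=x$. There is a random triple $(\nu,x,a)$, with the same law of $(x,a)$, such that $\nu$ is almost surely a log-concave probability on $\Theta$ with mean $x$, and $\mathbb E\nu=\mu$.*

**Proof.** Partition $\Theta\times A$ into finitely many Borel cells of diameter at most $\varepsilon$, and keep the $k$ cells that $(x,a)$ reaches with positive probability. Let $\psi_i(\theta)$ be the conditional probability of cell $i$. Over affine functions $f_1,\dots,f_k$, minimize
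$$\int\Big[\log\sum_ie^{f_i}-\sum_i\psi_if_i\Big]d\mu+\eta\sum_i\|f_i\|^2.$$
The bracket is nonnegative and equals $\log k$ at $f=0$. So the minimizer has $\eta\sum_i\|f_i\|^2\le\log k$. With $\tilde\psi_i=e^{f_i}/\sum_le^{f_l}$, the first-order conditions give
$$\Big|\int(1,\theta)(\tilde\psi_i-\psi_i)\,d\mu\Big|=2\eta\|f_i\|\le2\sqrt{\eta\log k}.$$
Each $\tilde\psi_i$ is log-concave, and hence so is the normalization $\nu_i$ of $\tilde\psi_i\,d\mu$.

Choose $(x_i,a_i)$ in cell $i$, and give the triple $(\nu_i,x_i,a_i)$ probability $\int\tilde\psi_i\,d\mu$. The measures $\nu_i$ average to $\mu$. For small $\eta$, these probabilities differ from the original cell probabilities by at most $\varepsilon$ in total, and the mean of $\nu_i$ is within $2\varepsilon$ of $x_i$.

The log-concave probabilities on $\Theta$, including degenerate ones, form a weakly closed and hence compact set (Borell, 1974). Any weak limit of the laws of these triples as $\varepsilon\downarrow0$ has the required properties. ∎

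The second lemma is a weighted Grünbaum inequality. See Alonso-Gutiérrez et al. (2024) for related inequalities.

**Lemma 4.** *Let $\nu$ be a log-concave probability on $\Theta$, and let $y\ge0$ be continuous and concave. If $h$ is affine and $\int h\,d\nu\ge0$, then $\int_{\{h\ge0\}}y\,d\nu\ge\frac14\int y\,d\nu$.*

**Proof.** We use the localization theorem of Fradelizi and Guédon (2004). It concerns the log-concave probabilities on a compact convex set that satisfy $\int h\,d\nu\ge0$. Over this class, a convex upper semicontinuous functional attains its maximum at a point mass or at a measure with log-affine density on a segment.

Apply it to $\int y\,(\frac14-\mathbf 1_{\{h>-\varepsilon\}})\,d\nu$ and let $\varepsilon\downarrow0$. It then suffices to prove the lemma for those two kinds of measures. Point masses are immediate.

Parametrize the segment by $t\in[0,1]$ so that $h$ is nonincreasing. Let the density be $e^{Lt}/Z(L)$, with mean $p=p(L)$. Then $h\ge0$ on $[0,p]$. Concavity and nonnegativity imply that $y(t)\ge t\,y(p)/p$ on $[0,p]$, with the reverse inequality on $[p,1]$. It is therefore enough to show
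$$4\int_0^pte^{Lt}dt\ge\int_0^1te^{Lt}dt. \tag{9}$$

For $L=0$, this is an equality. For $L\ne0$, put $G(\xi)=\int_0^\xi te^t\,dt$. Then (9) says that $D(L):=4G(Lp)-G(L)\ge0$. Differentiating the identity $Lp\,(e^L-1)=G(L)$ gives $(Lp)'=e^L(1-p)/Z$. Hence
$$D'(L)=Le^L\big(e^{\kappa(L)}-1\big),\qquad\text{where }\kappa(L)=\log\big(4p(1-p)\big)+Lp-\log Z.$$
We have $(\log Z)'=p$ and $p'=\operatorname{Var}(t)$. Integrating the derivative of $t(1-t)e^{Lt}$ over $[0,1]$ gives $L\,(p(1-p)-p')+1-2p=0$. It follows that
$$\kappa'(L)=p'\Big(\frac{1-2p}{p(1-p)}+L\Big)=\frac{L\,(p')^2}{p(1-p)}.$$
Since $\kappa(0)=0$, we get $\kappa\ge0$. Thus $LD'(L)\ge0$, and $D(0)=0$ implies $D\ge0$. ∎

**Theorem 5.** *Suppose $\mu$ is log-concave and $v\ge0$. Let $w$ be the interim payoff in the equilibrium of Theorem 4.*

*(a) If $v$ is state-independent, then $\mu(w\ge t)\ge\frac1e\Pr(v(a)\ge t)$ for every $t$ and every experiment. In particular, $\int w\,d\mu\ge V^*/e$.*

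*(b) If $v(a,\theta)=\varphi(\theta)+\ell(a,\theta)$, where $\varphi$ is continuous and concave and $\ell$ is affine in $\theta$, then $\int w\,d\mu\ge V^*/4$.*

*(c) No larger constants hold for S's best equilibrium, even with $n=1$ and finitely many actions. In (b), this remains true with a uniform prior and $\varphi=0$.*

**Proof.** An experiment generates a posterior mean $x$ and an action $a\in\beta(x)$ with $\mathbb E[\theta\mid x,a]=x$. Take $(\nu,x,a)$ from Lemma 3. For each realization, (5) gives a half-space $H$ that contains the mean of $\nu$ and on which $w\ge v(a,\cdot)$.

[Part (a)] Whenever $v(a)\ge t$, Lemma 2 gives $\nu(w\ge t)\ge\nu(H)\ge1/e$. Take expectations using $\mathbb E\nu=\mu$, and then integrate over $t\ge0$.

[Part (b)] Since $w\ge0$, Lemma 4 gives
$$\int w\,d\nu\ \ge\ \int_Hv(a,\cdot)\,d\nu\ \ge\ \frac14\Big(\int\varphi\,d\nu+\ell(a,x)\Big).$$
The expectation of the left side is $\int w\,d\mu$. The expectation of the term in parentheses is $\int\varphi\,d\mu+\mathbb E\,\ell(a,x)$, which is S's payoff from the experiment.

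[Part (c)] The proof of Lemma 1 applies to the present game, as it uses only Bayes' rule and S's ability to disclose $\{\theta\}$. So does the proof of Theorem 2(b). For (a), take the unit exponential conditioned on $[0,T]$, and let $U$ be the half-line above its mean. Then $P^*(U)=1$, and $\mu(U)\to1/e$ as $T\to\infty$.

For (b), let $\mu$ be uniform on $[0,1]$ and apply Lemma 1 to $U=[1/2,\infty)$. Set $v(j,\theta)=(1-\theta)v_j$, where $v_j$ is zero for the lowest action and strictly increasing within $[1,1+\varepsilon]$ for the others. An uninformative experiment gives S at least $1/2$. Every equilibrium gives him at most
$$(1+\varepsilon)\Big(\int_{1/2}^1(1-\theta)\,d\theta+\varepsilon\Big)=(1+\varepsilon)\Big(\frac18+\varepsilon\Big).$$
Let $\varepsilon\downarrow0$. ∎

Some restriction on state dependence is unavoidable. If $1-\theta$ is replaced by $(1/2-\theta)^++\varepsilon$ in the last example, S's equilibrium payoffs vanish as $\varepsilon\downarrow0$ while $V^*\ge1/8$.

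## 6. Conclusion

With more than two actions, verifiability need not replace commitment, but under a log-concave prior it recovers a fixed share of the commitment payoff. The sharp share is $1/e$ for state-independent preferences and $1/4$ for nonnegative affine preferences. Neither depends on the dimension of the state or the number of actions, and both are secured by equilibria in which the sender certifies a single linear inequality. We leave open whether a dimension-free guarantee holds for all nonnegative payoffs that are concave in the state.
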